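\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$}
\newcommand{\Min}{{\rm Min}}
\newcommand{\sgn}{{\rm sign}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cT}{{\cal T}}
\newcommand{\inc}{\parallel}
\newcommand{\ed}{\,\mbox{---}\,}
\newcommand{\pf}{\noindent{\bf Proof.} }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{Sign-Balance and Gray Codes for Linear Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruskey conjectured that the linear extensions of a sign-balanced poset can be
listed so that consecutive ones differ by a transposition. The standard tool for
signed enumeration is an involution whose fixed points are the domino tableaux.
We show that every poset with at least two minimal elements has a listing by
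transpositions which omits only domino tableaux. This proves the conjecture
whenever there are none. It also proves an asymptotic form of the conjecture for
all posets, with an error term of optimal order.
\end{abstract}

\section{Introduction}

\subsection{Outline}

Many sets of permutations have simple generating functions when their members
are counted with signs. Examples are the results of Simion and Schmidt~\cite{SiS},
the Gessel--Simion formula for sign and major index~\cite{Wa}, and the extensions
of that formula by Adin, Gessel and Roichman~\cite{AGR}.

For the linear extensions of a poset, signed enumeration was begun by
Ruskey~\cite{Ru} with a definite purpose. A list in which consecutive
permutations differ by a transposition alternates in sign. Ruskey conjectured that
such a list of all the linear extensions exists whenever half of them are even.
White~\cite{Wh} and Stanley~\cite{St} went on to study which posets are
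balanced in this sense. Their basic tool, like that of Wachs~\cite{Wa}, is a
sign-reversing involution acting on consecutive pairs of letters.

\medskip

The conjecture is known in special cases: two disjoint chains~\cite{BW,EHR},
any number of disjoint chains~\cite{Ru,Stach}, the poset underlying Dyck
paths~\cite{RP}, and certain ranked posets~\cite{PR1}. Stachowiak~\cite{Stach}
also treated disjoint unions of more general posets. For arbitrary posets the
strongest result we know of is that of Pruesse and Ruskey~\cite{PR2}, which allows
two transpositions per step. See~\cite{Mu} for a survey.

\medskip

We show that the involution can always be upgraded to a listing. All the linear
extensions which it cancels lie on a single path of transpositions
(Theorem~\ref{t.main} below). The idea of setting aside the fixed points
appears, for permutations of a multiset, in Verhoeff's work on a conjecture of
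Lehmer~\cite{V1}, which he has recently proved~\cite{V2}. That theorem concerns
disjoint chains only. In that case it is stronger than ours, since it uses only
adjacent transpositions.

\smallskip

Two consequences follow. Ruskey's conjecture holds whenever the involution has no
fixed points (Corollary~\ref{c.ruskey}). Moreover, every poset has a listing by
transpositions of all but a vanishing fraction of its linear extensions
(Theorem~\ref{t.asy}).

\smallskip

We do not prove the full conjecture. What remains is the case in which fixed
points exist and cancel one another.

\bigskip

Definitions and precise statements occupy the remainder of this section.
Section~\ref{s.prism} constructs Hamilton cycles of a special form in prisms.
In Section~\ref{s.pieces} the linear extensions are divided into pieces, one of
which is treated separately in Section~\ref{s.root}. The pieces are joined in
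Section~\ref{s.glue}. The number of fixed points is bounded in
Section~\ref{s.count}, and Section~\ref{s.special} deals with particular
families of posets.

\subsection{Background}

Let $P$ be a poset with $n$ elements. We write $x\inc y$ if $x$ and $y$ are
incomparable, and $\Min(P)$ for the set of minimal elements. A {\it linear
extension} is a word $\sigma=\sigma_1\cdots\sigma_n$ listing the elements of $P$ so
that $x$ precedes $y$ whenever $x<y$. Let $\cL(P)$ be the set of linear
extensions and $e(P):=|\cL(P)|$.

The {\it transposition graph} $\cT(P)$ has vertex set $\cL(P)$, two words being
adjacent if they differ by exchanging two letters. Keeping only the exchanges of
consecutive letters gives a spanning subgraph $G(P)$.

Number the elements of $P$, so that each linear extension has a sign. The
{\it imbalance} of $P$ is
$$
I(P)\ :=\ \Bigl|\sum_{\sigma\in\cL(P)}\sgn(\sigma)\Bigr|,
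$$
and $P$ is {\it sign-balanced} if $I(P)=0$. Since signs alternate along a path,
no path in $\cT(P)$ has more than $e(P)-I(P)+1$ vertices.

\begin{conj}{\rm(Ruskey~\cite{Ru}; see also~\cite{Mu})}
If $P$ is sign-balanced then $\cT(P)$ has a Hamilton path.
\end{conj}

Deleting an element comparable to all the others does not change $\cT(P)$. We may
therefore assume that $P$ has at least two minimal elements.

\medskip

The {\it slots} of $\sigma$ are the pairs $(\sigma_1,\sigma_2)$,
$(\sigma_3,\sigma_4)$, and so on. If $n$ is odd, the last letter forms an
incomplete slot. A slot is {\it free} if it consists of two incomparable letters.
A linear extension with no free slot is a {\it domino tableau}; let $d(P)$ be
their number. Exchanging the letters of the first free slot is a sign-reversing
involution on the other linear extensions. Hence $I(P)\le d(P)$, with equality if
all domino tableaux have the same sign (see~\cite{St,Wh}).

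\medskip

Two known results will be used.

\begin{thm}\label{t.ehr}{\rm\cite{BW,EHR}}
If $P$ is a disjoint union of two chains of odd sizes, then $G(P)$ has a Hamilton
path.
\end{thm}

\begin{thm}\label{t.pr}{\rm\cite{PR2}}
If $P$ is not a chain, then the Cartesian product $K_2\times G(P)$ has a Hamilton
cycle.
\end{thm}

\subsection{Main Results}

\begin{thm}\label{t.main}{\rm(proved in Section~\ref{s.glue})}\\
Let $P$ be a finite poset with at least two minimal elements. Then $\cT(P)$ has a
path containing every linear extension which is not a domino tableau.
\end{thm}

\begin{cor}\label{c.ruskey}
Let $P$ have at least two minimal elements. If $P$ has no domino tableau, then
$\cT(P)$ has a Hamilton path. More generally, if all its domino tableaux have the
same sign, then a longest path in $\cT(P)$ has $e(P)-I(P)$ or $e(P)-I(P)+1$
vertices.
\end{cor}

The next result needs no hypothesis on signs.

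\begin{thm}\label{t.asy}{\rm(proved in Section~\ref{s.count})}\\
Let $P$ be any finite poset which is not a chain, and let $m$ be the number of its
elements which are incomparable to some other element. Then $\cT(P)$ has a path
with at least
$$
\Bigl(1-{32\over m}\Bigr)\,e(P)
$$
vertices.
\end{thm}

Since $e(P)\le m!$, the proportion of omitted linear extensions tends to $0$ as
$e(P)\to\infty$, uniformly over all posets. The order $1/m$ cannot be improved.
Indeed, for even $m$, a disjoint union of chains of sizes $2$ and $m-2$ has
$e(P)={m\choose2}$ and $I(P)=m/2$.

\section{Cycles in Prisms}\label{s.prism}

We regard a double edge as a cycle of length two, and its two copies as different
edges. Disjoint edges $uv$ and $u'v'$ are {\it parallel} if $uu'$ and $vv'$ are
edges. If they lie on disjoint cycles, we {\it glue} these cycles into one by
replacing $uv,u'v'$ with $uu',vv'$. When a family of disjoint cycles is glued
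according to a tree on the family, and no edge is used twice, the result is a
single cycle.

\medskip

Until the end of Section~\ref{s.glue}, $w$ and $z$ are distinct minimal elements
of $P$. The letter $S$ denotes a filter (upper set) of $P$. The empty set counts
as a chain, and a chain is identified with its only linear extension. If $U$ is a
word and $o$ is a vertex, an edge or a cycle, then $U\cdot o$ is obtained by
putting $U$ in front of each word in $o$.

The {\it prism} $\Pi(S):=K_2\times G(S)$ consists of two {\it layers}, numbered
$1$ and $2$, joined by {\it rungs}. We need a refinement of Theorem~\ref{t.pr}
in which most of the gluing avoids layer $1$.

Suppose that a tree $\tau(S)$ on $\Min(S)$ is given for each nonempty filter $S$.
We define recursively a Hamilton cycle $Z(S)$ of $\Pi(S)$ and an edge $p(S)$ of
$Z(S)$, called its {\it port}.

\begin{itemize}
\item $Z(\emptyset)$ is a double rung, and $p(\emptyset)$ is one of its copies.
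\item If $S\ne\emptyset$, start with the cycles $x\cdot Z(S-x)$ for
$x\in\Min(S)$. For each edge $\{x,y\}$ of $\tau(S)$, glue along the parallel edges
$xy\cdot p(S-x-y)$ and $yx\cdot p(S-x-y)$. The result is $Z(S)$.
\item If $|\Min(S)|\ge2$, then $p(S)$ is an edge in layer $2$ created by one of
these gluings. If $\Min(S)=\{t\}$, then $p(S)$ is an edge of $Z(S)$ different from
$t\cdot p(S-t)$. It is chosen in layer $2$ if possible, and is a rung otherwise.
\end{itemize}

\begin{lem}\label{l.Z}
The construction is well defined. No port lies in layer $1$, and
\begin{equation}\label{e.port}
p(S)\ne t\cdot p(S-t)\qquad(t\in\Min(S)).
\end{equation}
A port $p(S)$ can be a rung only if $|\Min(S)|\le1$ and $e(S)\le2$.
\end{lem}

\pf
Use induction on $|S|$, and put $S':=S-x-y$. In forming $Z(S-x)$, the only edges
removed from $y\cdot Z(S')$ have the form $yt\cdot p(S'-t)$. By~(\ref{e.port}) for
$S'$, the edge $y\cdot p(S')$ survives. So the gluings at $S$ are possible, and
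they use different edges.

Gluing along rungs creates one edge in each layer. Gluing along edges of layer $2$
creates two edges in layer $2$. The new edges change the first letter, which
gives~(\ref{e.port}) when $|\Min(S)|\ge2$.

If $\Min(S)=\{t\}$, a port exists because a Hamilton cycle of a prism has at least
two rungs. If also $e(S)\ge3$, then each of the at least three vertices of layer
$2$ lies on an edge of the cycle in that layer. There are thus two such edges,
and the port is one of them.
\qed

\medskip

We now choose the trees. A pair $\{x,y\}\subseteq\Min(S)$ is {\it final} if
$S-x-y$ is a chain. If there is a final pair then $|\Min(S)|\le3$, and we call $S$
a {\it triangle} if it has three final pairs. The {\it standard} trees are fixed
as follows.
\begin{itemize}
\item If $S$ is not a triangle, $\tau(S)$ contains all final pairs.
\item If $S$ is a triangle and, for $r=w$ or $r=z$, exactly two of its minimal
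elements are incomparable to $r$, then $\tau(S)$ contains that pair.
\end{itemize}
From now on $Z(S)$ and $p(S)$ refer to the standard trees. The edges of $Z(S)$ in
layer $1$, viewed as edges of $G(S)$, are called the {\it marked edges} of $S$.

For $r\in\{w,z\}$ let $Z_r(S)$ be the cycle obtained when, in every filter
containing $r$, the tree is instead the star with center $r$. For filters not
containing $r$ we keep the standard cycles and ports.

\begin{lem}\label{l.marked}
\begin{enumerate}
\item[(i)] If $f$ is a marked edge of $S-x$, where $x\in\Min(S)$, then $x\cdot f$
is a marked edge of $S$. If $r\in S$ and $f$ is a marked edge of $S-r$, then
$r\cdot f$ lies in layer $1$ of $Z_r(S)$.
\item[(ii)] The marked edges form disjoint paths. If $S$ is not a chain, every
vertex of $G(S)$ lies on a marked edge.
\item[(iii)] If $\{x,y\}$ is a final pair belonging to $\tau(S)$, and $C=S-x-y$,
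then $xyC\ed yxC$ is marked.
\item[(iv)] The cycle $Z_r(S)$ contains, in both layers, every edge of $G(S)$ of
the form $UraC\ed UarC$ with $C$ a chain.
\end{enumerate}
\end{lem}

\pf
No edge of layer $1$ is ever removed, which gives (i). Part (ii) holds for every
Hamilton cycle of a prism. The port of a chain is a rung, so gluing at a final pair
creates the corresponding edge in both layers. This gives (iii), and shows that
the edges in (iv) are created. They are never removed, because with star trees
every removed edge leaves $r$ in its place.
\qed

\begin{lem}\label{l.spare}
If $e(S)\ge3$, then $Z(S)$ has a rung which is not of the form $t\cdot p(S-t)$.
\end{lem}

\pf
Since $Z(S)$ has at least two rungs, we may assume that $p(S-t)$ and $p(S-u)$ are
rungs for distinct $t,u\in\Min(S)$. By Lemma~\ref{l.Z}, $S$ then consists of $t$
and $u$, both lying below a filter $S'$ with $e(S')=2$. Thus $Z(S')$ is a
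$4$-cycle. The port of $S-t$ is a rung only if the edge of $Z(S')$ in layer $2$
is $p(S')$. So the gluing at $S$ removes no rung. Hence $Z(S)$ has four rungs, of
which only two have the excluded form.
\qed

\section{The Pieces}\label{s.pieces}

Call $r\in\Min(P)$ {\it extreme} if the elements $\ge r$ form a chain, and the
remaining elements form a chain of odd size at least $3$. If $P$ has an extreme
element, we choose $w$ to be extreme.

\begin{lem}\label{l.easy}
The graph $\cT(P)$ has a Hamilton path if $e(P-w)\le2$ or $e(P-z)\le2$, and also
if both $w$ and $z$ are extreme.
\end{lem}

\pf
Let $r$ be minimal and $\rho\in\cL(P-r)$. The ways of inserting $r$ into $\rho$
form a path with one end at $r\rho$. If $e(P-r)\le2$ there are at most two such
paths, and their ends $r\rho$ are adjacent.

If $w$ and $z$ are extreme, then the elements above both form a chain which lies
above all other elements. What remains is a disjoint union of two chains of odd
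sizes, and Theorem~\ref{t.ehr} applies.
\qed

\medskip

We therefore assume that
\begin{equation}\label{e.assume}
e(P-w)\ge3,\qquad e(P-z)\ge3,\qquad z\hbox{ is not extreme.}
\end{equation}

The {\it runner} $r$ of a linear extension $\sigma$ is $z$ if
$\sigma_1=w<\sigma_2$, and is $w$ otherwise. The {\it lead} $T$ of $\sigma$ is the
prefix formed by the slots preceding the slot of $r$. All letters of $T$ are
incomparable to $r$, and a nonempty lead determines the runner.

A {\it diamond} is a word $Kxx's$ in which $K$ is a chain of odd length,
$x\inc x'$, and both $x$ and $x'$ lie above $K$ and below $s$. A lead is
{\it plain} if it has no free slot and does not begin with a diamond.

The following disjoint {\it pieces} contain all linear extensions which are not
domino tableaux.

\medskip\noindent{\bf The root.}
This consists of the linear extensions with empty lead, that is, those whose first
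slot is free and contains $w$.

\medskip\noindent{\bf Blocks.}
Suppose that the lead is not plain. If it begins with a diamond $Kxx's$, take all
linear extensions beginning with $Kxx's$ or $Kx'xs$; they form a {\it diamond
block}. Otherwise the lead begins with $Uxx'$, where $(x,x')$ is its first free
slot. The linear extensions beginning with $Uxx'$ or $Ux'x$ form a {\it free
block}.

In both cases the remaining letters form a filter $Q$ containing $r$. The block is
spanned by a copy of $\Pi(Q)$, and we give it the cycle $Z_r(Q)$. Layer $1$ is the
one in which $x$ precedes $x'$; we are still free to decide which letter is called
$x$.

\medskip\noindent{\bf Ladders and single rungs.}
Fix a nonempty plain lead $T$, with runner $r$. The linear extensions with this
lead in which the slot of $r$ is free are the {\it upper} vertices $Tar\rho$ and
the {\it lower} vertices $Tra\rho$, where $a\rho\in\cL(P-T-r)$ and $a\inc r$.

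An edge between two such words $a\rho$ gives an edge of $\cT(P)$ between the upper
vertices, and another between the lower vertices. This includes an edge which
changes the first letter, since $Tara'\cdots$ and $Ta'ra\cdots$ differ by a
transposition.

The marked edges of $P-T-r$ between such words divide them into paths. Over each
path with at least one edge lies a {\it ladder}, to which we give its boundary
cycle. This cycle contains both copies of every edge of the path. Over each
isolated word lies a {\it single rung}, which we regard as a double edge.

\medskip\noindent{\bf Caps.}
Finally, let the lead $T$ be nonempty and plain, and let the slot of $r$ not be
free. Unless $\sigma$ is a domino tableau, it begins with $TryUxx'$, where $r<y$
and $(x,x')$ is the first free slot. The linear extensions beginning with
$TryUxx'$ or $TryUx'x$ form a {\it cap}. It is spanned by a copy of $\Pi(S)$,
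where $S$ is the filter of remaining letters. We give it the cycle $Z(S)$, with
$x$ before $x'$ in layer $1$.

\medskip

The first letter of a nonempty chain $C$ is denoted by $c$.

\begin{lem}\label{l.single}
A single rung has the form $TraC\ed TarC$, where $C$ is a chain. Moreover, either
$C$ is empty, or $a<c$, or $r<c$.
\end{lem}

\pf
If $P-T-r-a$ is not a chain, then by Lemma~\ref{l.marked}(i),(ii) every word
beginning with $a$ lies on a marked edge which keeps $a$ in front. If it is a
chain $C$ and $a\inc c$, then $\Min(P-T-r)=\{a,c\}$. The exchange of $a$ and $c$ is
then marked, by Lemma~\ref{l.marked}(iii). It belongs to a ladder unless $r<c$.
\qed

\section{The Root}\label{s.root}

Put $X:=\Min(P)-w$. For $x\in X$ put $R_x:=P-w-x$, and write $R:=R_z$. Define
$$
A:=\{\,a\in\Min(R)\mid a>z,\ a\inc w\,\},\qquad
B:=\{\,b\in\Min(R)\mid b>w,\ b\inc z\,\}.
$$
Note that $B\subseteq\Min(R_x)$ for every $x\in X$.

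Let $H$ be the subgraph of $G(P-w)$ induced by the words $x\rho$ with $x\in X$. The
root is spanned by the prism $K_2\times H$, where $x\rho$ corresponds to $xw\rho$
in layer $1$ and to $wx\rho$ in layer $2$.

\begin{lem}\label{l.root}
This prism has a Hamilton cycle containing the following edges.
\begin{enumerate}
\item[(a)] $xwq\cdot f$, where $x\in X$, $q\in\Min(R_x)$ and $f$ is a marked edge
of $R_x-q$, provided that either $x<q$ and $q\inc w$, or $x\ne z$ and $q\in X$.
\item[(b)] $wzq\cdot f$, where $q\in B$ and $f$ is a marked edge of $R-q$.
\item[(c)] $wxUzaC\ed wxUazC$, where $x\in X-z$, $C$ is a chain, and $Ua$ begins
with a letter of $B$.
\item[(d)] $zwxaC\ed zwaxC$, if $A=\{x,a\}$ is a final pair of $R$; and
$wzxaC\ed wzaxC$, if $B=\{x,a\}$ is a final pair of $R$.
\end{enumerate}
There may be one exception, a missing edge
\begin{equation}\label{e.exc}
zwyqtuC\ed zwyqutC
\end{equation}
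of type (a). In that case $y\in A$, $q\in B$, $t\inc u$, the chain $C$ lies above
$t$ and $u$, and each of $t,u$ is incomparable to at least one of $q,y$.
\end{lem}

\pf
We modify the first two levels of the construction in Section~\ref{s.prism}.

For $x\in X$ and $q\in\Min(R_x)$, take the cycle $xq\cdot Z(R_x-q)$ if $q\notin B$.
If $q\in B$ and $x\ne z$, take $xq\cdot Z_z(R_x-q)$. If $q\in B$ and $x=z$, take
$zq\cdot Z(R-q)$ with its two layers interchanged.

For each $x$, glue these cycles according to a tree on $\Min(R_x)$. For $x\ne z$
the tree is the star with center $z$. For $x=z$ it is connected on $A$, on $B$ and
on the complement of $B$. Thus it has at most one edge $\{q,y\}$ with $q\in B$ and
$y\notin B$. Then glue the resulting cycles according to any tree on $X$.

Every gluing except the one at $\{q,y\}$ uses the usual ports, with layers
interchanged on both sides for an edge inside $B$. These gluings are possible
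by~(\ref{e.port}), exactly as in Lemma~\ref{l.Z}. They remove no edge of type (a)
or (b). The edges (c) and (d) are created and kept as in
Lemma~\ref{l.marked}(iii),(iv).

It remains to glue at $\{q,y\}$. Put $S:=R-q-y$. We have two copies of $Z(S)$, with
prefixes $zqy$ and $zyq$, and the first has its layers interchanged. The other
gluings can use only the following edges of $Z(S)$:
\begin{itemize}
\item the edges $t\cdot p(S-t)$ with $t\in\Min(S)$, where $t\inc y$ or $t\inc q$;
\item the edge corresponding to $p(R-y)$, if $y\in X$ and $\Min(R-y)=\{q\}$.
\end{itemize}
It suffices to find a rung not used on either side. If $S$ is a chain, $p(S)$ will
do. If $e(S)\ge3$, then $p(R-y)$ is not a rung and Lemma~\ref{l.spare} applies.

Suppose then that $e(S)=2$ and both rungs of the $4$-cycle $Z(S)$ are used. In the
first copy, the edge which was originally in layer $2$ is unused. Indeed, if $S$
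has one minimal element then at most two edges are used altogether. If $S$ has two
minimal elements, then the edges $t\cdot p(S-t)$ are rungs.

We can therefore glue along the two edges lying in layer $1$ of the root. This
removes an edge listed in the lemma only if $y\in A$. In that case $y\notin X$, so
both rungs have the form $t\cdot p(S-t)$. Hence $S$ has two minimal elements
$t,u$, and we are in the situation of~(\ref{e.exc}).
\qed

\section{Gluing the Pieces}\label{s.glue}

We give the root the cycle of Lemma~\ref{l.root}, and glue the other pieces to it,
directly or indirectly.

If the runner follows a nonempty lead immediately, the {\it shadow} of the linear
extension is obtained by exchanging the runner with the preceding letter. A vertex
is adjacent to its shadow, and different vertices have different shadows.

\begin{lem}\label{l.shadow}
Let $T$ be a nonempty plain lead with runner $r$, and let $f$ be a marked edge of
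$P-T-r$. Then the shadow of $Tr\cdot f$ lies on the upper side of a ladder with a
shorter lead or on the cycle of the root, unless it is the edge~(\ref{e.exc}).
\end{lem}

\pf
Write $T=T'pq$. The shadow is $T'prq\cdot f$. If $T'$ is nonempty, then
$pq\cdot f$ is marked by Lemma~\ref{l.marked}(i), and $p\inc r$. If $T'$ is empty,
use Lemma~\ref{l.root}(a) for $r=w$ and Lemma~\ref{l.root}(b) for $r=z$.
\qed

\bigskip

\noindent{\bf Proof of Theorem~\ref{t.main}.}
By Lemma~\ref{l.easy} we may assume~(\ref{e.assume}).

\medskip\noindent{\it Step 1: Ladders.}
Glue each ladder along one of its lower edges and the shadow of that edge, using
Lemma~\ref{l.shadow}.

\medskip\noindent{\it Step 2: Caps.}
Consider the cap with prefix $TryUxx'$ and remaining filter $S$.

If $S$ is not a chain, take a marked edge $f$ of $S$. The edge $TryUxx'\cdot f$
lies on the cycle of the cap. By Lemmas~\ref{l.marked}(i) and~\ref{l.shadow} we can
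glue along it and its shadow.

If $S$ is a chain, the cap is a double edge. If $\{x,x'\}$ belongs to the standard
tree of $S\cup\{x,x'\}$, we glue along its shadow, using
Lemma~\ref{l.marked}(iii). Otherwise this filter is a triangle, with third minimal
element $t$. The cap with the same $TryU$ and the pair $\{x,t\}$ is a double edge
which has just been glued. We glue our cap to its second copy. This is possible
because
\begin{equation}\label{e.hex}
xx't\ed x'xt\quad\hbox{is parallel to}\quad xtx'\ed txx'.
\end{equation}

If the edge~(\ref{e.exc}) is missing, the only piece affected is the cap
$$
\delta:\quad zywqtuC\ed zywqutC.
$$
We leave it aside.

\medskip\noindent{\it Step 3: Blocks.}
For a free block with $U$ empty, choose the names so that $x\ne z$.

Suppose first that $Q-r$ is not a chain, and let $f$ be one of its marked edges.
By Lemma~\ref{l.marked}(i) the cycle of the block contains $Uxx'r\cdot f$, or
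$Kxx'sr\cdot f$ in the case of a diamond. The shadow of this edge is
$Uxrx'\cdot f$ or $Kxx'rs\cdot f$. It lies on a ladder with lead $U$ or $Kx$, or
on the root by Lemma~\ref{l.root}(a). Glue along these two edges.

Now let $Q-r$ be a chain $C$, and consider a free block. The word $rC$ has degree
at most one in $G(Q)$, so the cycle of the block contains the rung
$Uxx'rC\ed Ux'xrC$.

The vertex $Uxrx'C$ lies on the root or, by Lemma~\ref{l.single}, on a ladder.
There it has at most three incident edges: the rung, the exchange of $x$ and $x'$,
and the exchange of $x'$ and $c$. So the cycle through it contains one of
\begin{equation}\label{e.alpha}
Uxrx'C\ed Urxx'C,\qquad Uxrx'C\ed Ux'rxC.
\end{equation}
Both are parallel to the rung of the block, and we glue accordingly.

Finally, consider a diamond block with $Q-r=C$ a chain. If $C$ is empty or $r<c$,
the block consists of two domino tableaux, and we discard it. Otherwise write
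$C=cC'$. We have $s\inc c$, since $s<c$ would give $e(P-r)=2$. By
Lemma~\ref{l.marked}(iv) the cycle of the block contains
$Kxx'srcC'\ed Kxx'scrC'$. This edge is parallel to
\begin{equation}\label{e.beta}
Kxx'rscC'\ed Kxx'rcsC',
\end{equation}
which lies on a ladder with lead $Kx$, by Lemma~\ref{l.marked}(i),(iii). Glue along
these edges. The only other block which could require~(\ref{e.beta}) is that of
the diamond $Kxx'c$. If it does, we interchange the names $x$ and $x'$ in that
block.

\medskip\noindent{\it Step 4: Single rungs.}
Consider a single rung $TraC\ed TarC$.

Suppose that $Ta$ is a chain. As $P-r$ is not a chain, $C$ is nonempty and
$a\inc c$. Hence $r<c$, by Lemma~\ref{l.single}. It follows that $r$ is extreme, so
$r=w$. There is at most one such single rung. We call it $\varepsilon$ and leave it
aside.

Otherwise let $x,x'$ be the first two consecutive incomparable letters of $Ta$.
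Write $Ta=Kxx'\cdots$, and let $p$ be the last letter of $K$. Since $T$ has no
free slot, $K$ has odd length. There are two cases.

\smallskip

{\it Case A: $p\inc x'$ or $x'\ne a$.} Exchange $x$ and $x'$ in both ends of the
rung. This creates a free slot in front of the runner. That is clear if
$p\inc x'$. If $p<x'$ and $x'\ne a$, then the letter following $x'$ in $T$ is
incomparable to $x$, because $T$ does not begin with a diamond.

We obtain a parallel edge of the form $T^*ra^*C\ed T^*a^*rC$. If $K$ is the single
letter $w$ and $w\inc x'$, it lies on the root, by Lemma~\ref{l.root}(c). Otherwise
it lies on the cycle of a free block with runner $r$, by
Lemma~\ref{l.marked}(iv). Glue along it.

Different single rungs give different edges here. For suppose that two words $Ta$
are turned into the same word $T^*a^*$, by exchanges at even positions $j<j'$. The
letters in positions $j,j+1$ of $T^*a^*$ are incomparable, and the exchange at
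$j'$ does not move them. This contradicts the choice of $j'$.

\smallskip

{\it Case B: $p<x'=a$.} The rung $KxraC\ed KxarC$ is parallel to
\begin{equation}\label{e.gamma}
KrxaC\ed KraxC.
\end{equation}
The pair $\{x,a\}$ is final in the filter $C\cup\{x,a\}$. A third minimal element
of this filter can only be $c$, and then $r<c$ by Lemma~\ref{l.single}. So the pair
belongs to the standard tree, even if the filter is a triangle.

If $K$ has more than one letter, (\ref{e.gamma}) therefore lies on a ladder. If $K$
is the single letter $p$, then $\Min(P)=\{p,r\}=\{w,z\}$. In this case $\{x,a\}$
equals $A$ if $r=w$ and $B$ if $r=z$, so~(\ref{e.gamma}) lies on the root by
Lemma~\ref{l.root}(d).

Glue along~(\ref{e.gamma}). The only other single rung which could require this
edge is $KarxC\ed KaxrC$. It is parallel to ours, so we glue it to the second copy
of ours instead.

\medskip\noindent{\it Step 5: No edge is used twice.}
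A ladder is attached by a lower edge, while other pieces are glued to its upper
edges or end rungs. A free block is attached by an edge which leaves $r$ in place,
while single rungs are glued to edges which move $r$. Nothing is glued to a diamond
block. The only pieces glued to a cap or to a single rung use the second copy of a
double edge.

Consider now the edges of a ladder or of the root to which pieces are glued. Those
which are shadows of edges of the attached piece are distinct. The first edge
in~(\ref{e.alpha}) is a rung, and it determines its block; the second is a shadow.

The two ends of~(\ref{e.beta}) are shadows of vertices lying in different pieces,
and the same holds for~(\ref{e.gamma}). So these edges differ from the previous
ones. They also differ from each other, since the word preceding the runner is a
chain in~(\ref{e.gamma}) but not in~(\ref{e.beta}).

On the root, apart from rungs, pieces with runner $w$ use layer $1$ and pieces
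with runner $z$ use layer $2$. Among the latter, only the single rungs of Case A
use edges whose second letter is not $z$.

\medskip\noindent{\it Step 6: Conclusion.}
Ladders are glued to the root or to ladders with shorter leads, and every other
glued piece reaches a ladder or the root in at most two steps. So the gluings form
a tree. They produce a single cycle $Y$, which contains every linear extension
that is not a domino tableau, except for those in $\delta$ and $\varepsilon$.

Each of $\delta$ and $\varepsilon$ has a vertex whose shadow lies on $Y$. If at
most one of them exists, we traverse it, step to $Y$, and go around $Y$.

Suppose that both exist. Then $w$ is extreme, so $P$ has no three pairwise
incomparable elements. In the notation of~(\ref{e.exc}) we may thus assume that
$q\inc t$, $q<u$, $y\inc u$ and $y<t$. The elements which are not $\ge w$ form a
chain of odd size. It contains $z$ and $y$, and contains neither $q$, $u$ nor any
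element of $C$. So it is $zyt$. Hence
$$
zytwquC,\quad zywtquC,\quad zywqtuC,\quad zywqutC,\quad zwyqutC
$$
is a path which traverses $\varepsilon$, then $\delta$, and ends on $Y$. Going
around $Y$ completes the proof.
\qed

\medskip

Corollary~\ref{c.ruskey} follows, since its hypothesis gives $d(P)=I(P)$.

\section{The Number of Domino Tableaux}\label{s.count}

A {\it cut} of $P$ is a subset, possibly empty or all of $P$, each of whose
elements lies below all elements of its complement.

\begin{lem}\label{l.count}
Suppose that no two cuts of $P$ have sizes differing by exactly $2$. Then
$$
d(P)\le {32\over n}\,e(P).
$$
\end{lem}

\pf
We use three kinds of moves on a domino tableau. Each is allowed only if the
result is a linear extension.
\begin{itemize}
\item A {\it left move} carries a letter from an odd position to an earlier odd
position.
\item A {\it right move} carries a letter from an even position to a later even
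position.
\item A {\it twist} replaces three consecutive slots $(p',u)(p,x)(v,s)$, where
$u\inc v$, by $(p',p)(u,v)(x,s)$. The letter $s$ may be absent.
\end{itemize}
The result of a move is not a domino tableau.

After a left move, the moved letter begins the first free slot. The tableau is
recovered by pushing that letter to the right as far as possible. Similarly, after
a right move the moved letter ends the last free slot, and is to be pushed to the
left. After a twist, $(u,v)$ is the first free slot or immediately follows it.
Thus each linear extension arises from at most four pairs consisting of a domino
tableau and a move.

Now fix a domino tableau. Let $(p,x)$ be its $i$th slot, and suppose that the
prefix $D$ ending in $p$ is not a cut. Then some maximal element $u$ of $D$ is
incomparable to some minimal element $v$ of $P-D$. Either $u=p$, or $u$ ends an
earlier slot. Either $v=x$, or $v$ begins a later slot.

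If $v$ lies beyond slot $i+1$, it has a left move into slot $i+1$. If $u$ lies
before slot $i-1$, it has a right move into slot $i-1$. Otherwise there are three
possibilities:
\begin{itemize}
\item $u=p$, and $v$ has a left move into slot $i$;
\item $v=x$, and $u$ has a right move into slot $i$;
\item $u\ne p$ and $v\ne x$, and there is a twist centered at slot $i$.
\end{itemize}
A given move is obtained in this way from at most two values of $i$.

By hypothesis, of any two consecutive complete slots at least one has a prefix $D$
which is not a cut. So each domino tableau has at least $\lfloor n/4\rfloor/2$
moves. Therefore
$$
{1\over2}\Bigl\lfloor{n\over4}\Bigr\rfloor\,d(P)\le4\,\bigl(e(P)-d(P)\bigr),
$$
and the lemma follows.
\qed

\bigskip

\noindent{\bf Proof of Theorem~\ref{t.asy}.}
Delete all elements comparable to every other element. Then $n=m$, and $P$ has at
least two minimal elements.

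Suppose that two cuts differ by two elements $x,y$. These are comparable to all
other elements, so $x\inc y$ and $G(P)\cong K_2\times G(P-x-y)$. This graph is a
single edge or has a Hamilton cycle, by Theorem~\ref{t.pr}.

Otherwise, combine Theorem~\ref{t.main} with Lemma~\ref{l.count}.
\qed

\section{Special Posets}\label{s.special}

Each complete slot of a domino tableau is a cover relation. So the slots form a
matching in the Hasse diagram which misses at most one element. This gives a test
involving no signs at all.

\begin{cor}\label{c.hasse}
Let $P$ have at least two minimal elements. Then $\cT(P)$ has a Hamilton path in
each of the following cases.
\begin{enumerate}
\item[(1)] Every matching in the Hasse diagram misses at least two elements.
\item[(2)] $P$ is graded, and the numbers of elements of even and of odd rank
differ by at least $2$.
\item[(3)] $P$ is sign-balanced, $n$ is even, and the Hasse diagram is a forest.
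\end{enumerate}
\end{cor}

\pf
In case (1) there is no domino tableau, and (2) is a special case of (1). A forest
has at most one perfect matching. So in case (3) any two domino tableaux differ by
a permutation of the slots, and have the same sign. Since $I(P)=0$, there are
none. Apply Corollary~\ref{c.ruskey}.
\qed

\begin{cor}\label{c.syt}
Let $\lambda$ be a partition whose $2$-core has more than one square, or a
rectangle with both sides even. Then the standard Young tableaux of shape
$\lambda$ can be listed so that consecutive ones differ by exchanging two entries.
\end{cor}

\pf
Suppose first that the $2$-core has more than one square. If $|\lambda|$ is odd,
delete the minimum of the poset of squares. A domino tableau of what remains would
show that the $2$-core is a single square.

If $|\lambda|$ is even, use the dual poset. It has at least two minimal elements,
since the $2$-core of a rectangle has at most one square. A domino tableau of it
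would show that the $2$-core is empty.

For a rectangle with even sides, delete the minimum. A domino tableau would tile
the rectangle with two opposite corners removed. This is impossible, because these
corners have the same color on a chessboard.

In each case Corollary~\ref{c.ruskey} applies.
\qed

\begin{cor}\label{c.width}
Let $P$ be a union of two chains, with arbitrary relations between them, having
two minimal elements. Then all its linear extensions other than domino tableaux
lie on a single path of adjacent transpositions.
\end{cor}

\pf
If two linear extensions differ by exchanging $x$ and $y$, then $x$, $y$ and any
letter between them are pairwise incomparable. So $\cT(P)=G(P)$, and
Theorem~\ref{t.main} applies.
\qed

\medskip

For a rectangle with two rows, Corollaries~\ref{c.syt} and~\ref{c.width} recover the
theorem of Ruskey and Proskurowski~\cite{RP} on Dyck paths of even semilength.

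\end{document}
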